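\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\witt}{\mathfrak{w}}
\newcommand{\odd}{\mathrm{o}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\abs}[1]{\left|{#1}\right|}
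\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Distinction by real unitary groups]{Intertwining periods and distinction by real unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigon, Lapid and Offen conjectured that an irreducible representation of $\GL_n(\C)$ is distinguished by $\U(p,q)$ as soon as it is Galois invariant and satisfies a necessary condition on the Witt index. We show that the conjecture is true for $\U(p,q)$ if this group is compact or quasi-split and false for every other signature. We also classify the irreducible representations distinguished by $\U(n-1,1)$ and prove that multiplicities do not decrease with the Witt index. No assumption is made on the infinitesimal character.
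\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n=p+q$ with $p\ge q\ge 0$, and let $\U(p,q)$ be the unitary group of signature $(p,q)$ in $\GL_n(\C)$. In this paper we study which irreducible representations of $\GL_n(\C)$ are $\U(p,q)$-distinguished, that is, admit a nonzero continuous $\U(p,q)$-invariant linear form.

The Langlands parameter of an irreducible representation $\pi$ is a multiset of $n$ characters of $\C^*$. If $\pi$ is Galois invariant, then its parameter consists of characters fixed by complex conjugation and of a certain number $\witt(\pi)$ of pairs of distinct conjugate characters. Aizenbud and Lapid \cite{AL} proved that a $\U(p,q)$-distinguished $\pi$ is Galois invariant and satisfies $\witt(\pi)\le q$. Refining an expectation of Jacquet, Feigon, Lapid and Offen conjectured the converse \cite[Conjecture 6.12]{FLO}, and they verified it for generic and for unitarizable representations. The two conditions imply that the standard module of $\pi$ is distinguished. The problem is whether one of its invariant forms vanishes on the kernel of the map to $\pi$. Later work on this circle of questions, such as \cite{BP} for unitary periods and \cite{PWZ} for the real form $\GL_n(\R)$, also concerns generic or unitarizable representations.

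We settle the archimedean conjecture in Theorem \ref{thm main}: \emph{it holds for $\U(p,q)$ if and only if $q=0$ or $p-q\le 1$.} In particular, an irreducible representation is distinguished by the quasi-split unitary group exactly when it is Galois invariant, while the conjecture already fails for $\U(3,1)$.

The positive part follows from Theorem \ref{thm odd}, according to which a Galois invariant $\pi$ is distinguished whenever $p-q$ is at most the number of invariant characters of odd multiplicity in its parameter. Hence the conjecture can only fail when an invariant character is repeated. For $\U(n-1,1)$ we determine exactly which repetitions are allowed. This is Theorem \ref{thm rank one}. Together these results classify the distinguished irreducible representations for all signatures when $n\le 5$. For $2\le q\le p-2$ we obtain necessary conditions and sufficient conditions, but no classification.

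Our approach has points in common with the work of Matringe and Offen \cite{MO} on $p$-adic Galois pairs, continued in \cite{MOY,ChM}. They use intertwining operators to trade a period attached to a general parabolic orbit for periods attached to open and closed orbits. They construct these for generic values of the inducing parameter and then specialize. We use specialization of open intertwining periods directly (Proposition \ref{prop hered}). To pass from induced representations to their irreducible quotients we proceed as follows.

In Section \ref{sec signature} we deform the infinitesimal character and let the involution vary in a torus. For generic parameters the invariant forms are traces on Verma modules, as in \cite{EK}, and the Weyl group permutes them. By specialization we attach to $\pi$ one representation of $S_n$ that computes its multiplicities for all signatures (Theorem \ref{thm Sn}). In Section \ref{sec trivial} we carry out an exchange of orbits for sheaves on the flag variety, with the intertwining functors of \cite{BB2}. For the trivial infinitesimal character and $q=\witt(\pi)$, a comparison of weights then forces the invariant form to descend. The link between Harish-Chandra bimodules and equivariant differential equations on the group is familiar from \cite{BFO}, and the use of weights for orbits of a symmetric subgroup from \cite{LV}.

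Singular infinitesimal characters are handled by translation functors. We show in Section \ref{sec translation} that certain simultaneous translations of the holomorphic and antiholomorphic infinitesimal characters preserve distinction. They may increase $\witt(\pi)$, and this is why the conjecture fails. The main results are stated in Section \ref{sec statement} and proved in Section \ref{sec proof}.

\section{Notation and preliminaries}

Let $G_n=\GL_n(\C)$. By a representation we mean a Casselman--Wallach representation of finite length, and $\times$ denotes normalized parabolic induction. For $p+q=n$ let $\varepsilon=\diag(I_p,-I_q)$, let $\U(p,q)$ be the unitary group of $\varepsilon$, and set
\[
\EE_{p,q}(\pi)=\Hom_{\U(p,q)}(\pi,\C).
\]
Note that $\U(p,q)$ and $\U(q,p)$ are conjugate.

We write $\bG$ for $\GL_n$ as a complex algebraic group, $T$ for its diagonal torus, $W=S_n$ for the Weyl group, and $\g\supseteq\ttt$ for the Lie algebras. Let $K=\GL_p\times\GL_q$ be the centralizer of $\varepsilon$. Let $\UU$ be the enveloping algebra of $\g$ and $\ZZ$ its center. For $\lambda\in\ttt^*$ let $\chi_\lambda$ be the corresponding character of $\ZZ$ and $\UU_\lambda=\UU/\UU\ker\chi_\lambda$.

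\subsection{The Langlands classification}\label{ss langlands}

For $a,b\in\C$ with $a-b\in\Z$ we denote by $(a,b)$ the character $z\mapsto z^a\bar z^b$, and we call $a$ and $b$ its coordinates. A \emph{parameter} is a multiset $\m=\sum_{j=1}^n(a_j,b_j)$. Every $\U(n)$-type of the principal series $(a_1,b_1)\times\dots\times(a_n,b_n)$ has the weight $(a_j-b_j)_j$, and the type for which this weight is extremal occurs once. Let $L(\m)$ be the irreducible subquotient that contains it. Then $\m\mapsto L(\m)$ classifies the irreducible representations of $G_n$ (see \cite{Du}). The multisets $\{a_j\}$ and $\{b_j\}$ are the left and right infinitesimal characters of $L(\m)$. If no coordinate of $\m$ is congruent modulo $\Z$ to a coordinate of $\m'$, then
\begin{equation}\label{eq lines}
L(\m+\m')\simeq L(\m)\times L(\m').
\end{equation}

The representation $\pi=L(\m)$ is Galois invariant if and only if $\m$ is stable under $(a,b)\mapsto(b,a)$. In that case let $m(a)$ be the multiplicity in $\m$ of the invariant character $(a,a)$, and set
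\[
\witt(\pi)=\witt(\m)=\tfrac12\Big(n-\sum_a m(a)\Big),\qquad \odd(\pi)=\odd(\m)=\#\{a:\ m(a)\text{ is odd}\}.
\]
Thus $\odd(\pi)\equiv n\pmod 2$, and $\witt(\pi)=0$ if and only if $\pi$ is $\U(n)$-distinguished.

\subsection{The result of Aizenbud and Lapid}

\begin{theorem}[\cite{AL}]\label{thm AL}
If an irreducible representation $\pi$ of $G_n$ is $\U(p,q)$-distinguished, then $\pi$ is Galois invariant and $\witt(\pi)\le\min(p,q)$.
\end{theorem}

\begin{conjecture}[Feigon, Lapid and Offen]\label{conj FLO}
Every irreducible Galois invariant representation $\pi$ of $G_n$ with $\witt(\pi)\le\min(p,q)$ is $\U(p,q)$-distinguished.
\end{conjecture}

\subsection{Harish-Chandra bimodules}\label{ss bimod}

We identify the complexified Lie algebra of $G_n$ with $\g\times\g$ by $x\mapsto(x,-{}^t\bar x)$. The complexified Lie algebra of $\U(n)$ is then the diagonal, and that of $\U(p,q)$ is
\[
\h=\{(x,\varepsilon x\varepsilon):x\in\g\}.
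\]
The space $V$ of $\U(n)$-finite vectors of a representation $\pi$ is a $\UU$-bimodule, with $xv=(x,0)v$ and $vx=-(0,x)v$. The action $v\mapsto xv-vx$ integrates to $\bG$. By the automatic continuity theorem for symmetric pairs \cite{vdBD,BD}, every $\h$-invariant linear form on $V$ extends continuously to $\pi$. That is,
\begin{equation}\label{eq auto}
\EE_{p,q}(\pi)=(V/\h V)^*.
\end{equation}
Such a form $\ell$ satisfies $\ell(zv)=\ell(vz)$ for $z\in\ZZ$. It therefore vanishes on every summand of $\pi$ whose left and right generalized infinitesimal characters differ. We also use without further mention that a distinguished representation has a distinguished irreducible subquotient.

\subsection{Open intertwining periods}

The following is known (see \cite{FLO,MOY}). It is the case of an open orbit in the argument of \cite{MO}.

\begin{proposition}\label{prop hered}
For $j=1,2$ let $\pi_j$ be an irreducible $\U(p_j,q_j)$-distinguished representation. Then $\pi_1\times\pi_2$ is $\U(p_1+p_2,q_1+q_2)$-distinguished.
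\end{proposition}
\begin{proof}
Let $H$ be the unitary group of the orthogonal sum of the two hermitian forms, $Q$ the inducing parabolic subgroup, and $\ell\neq0$ a continuous form on the inducing representation that is invariant under $Q\cap H=\U(p_1,q_1)\times\U(p_2,q_2)$. By \cite{BD,CD}, the integral
\[
J(\varphi,s)=\int_{Q\cap H\backslash H}\ell(\varphi_s(h))\,dh,\qquad \varphi_s\in\pi_1\abs{\det}^s\times\pi_2,
\]
converges for $\operatorname{Re}s\gg0$ and continues to a meromorphic family of continuous $H$-invariant forms. It does not vanish on the sections supported in the open set $QH$. Its leading term at $s=0$ is the required form.
\end{proof}

\section{Translation of invariant linear forms}\label{sec translation}

\subsection{Translation functors}

Let $\std$ be the standard representation of $G_n$ and let $i\in\C$. Suppose that $\pi$ has a generalized infinitesimal character. Let $F_i^L\pi$ be the summand of $\pi\otimes\std$ whose left infinitesimal character is obtained from that of $\pi$ by changing one entry $i$ to $i+1$. Let $E_i^L\pi$ be the summand of $\pi\otimes\std^\vee$ for which one entry $i+1$ is changed to $i$. (The summand is zero if there is no such entry.) Define $F_i^R$ and $E_i^R$ in the same way, using $\overline{\std}$ and the right infinitesimal character.

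These functors are exact, $E_i^L$ and $F_i^L$ are biadjoint, as are $E_i^R$ and $F_i^R$, and left functors commute with right functors. By the tensor identity, $F_i^L(\pi_1\times\pi_2)$ has a filtration with quotients $F_i^L\pi_1\times\pi_2$ and $\pi_1\times F_i^L\pi_2$. The same holds for $E_i^L$.

\subsection{The signature rule}

Let $\m$ be a parameter. List the characters $(a,b)$ of $\m$ with $a\in\{i,i+1\}$ by decreasing $\operatorname{Re}b$, putting $(i,b)$ before $(i+1,b)$ in case of a tie. Then cross out, as long as possible, two adjacent remaining characters of which the first has $a=i+1$ and the second has $a=i$. Suppose that $r$ characters with $a=i$ and $s$ characters with $a=i+1$ remain. Let $f_i^L\m$ be obtained from $\m$ by changing $a$ to $i+1$ in \emph{all} $r$ of the former, and $e_i^L\m$ by changing $a$ to $i$ in \emph{all} $s$ of the latter. Define $f_i^R$ and $e_i^R$ by exchanging the roles of the two coordinates.

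\begin{proposition}\label{prop signature}
We have $(F_i^L)^{r+1}L(\m)=0$, while $(F_i^L)^rL(\m)$ is nonzero and all its composition factors are isomorphic to $L(f_i^L\m)$. The same holds for $E_i^L$, $s$ and $e_i^L$, and for the right functors.
\end{proposition}

This is known. For the simple modules of category $\mathcal O$ it is the description of the crystal in \cite[Chapter 4]{BK}, combined with the simplicity of maximal divided powers in \cite[\S5 and \S7.4]{CR}. One passes to bimodules by the exact functor of $\g$-finite maps from a dominant Verma module. This functor commutes with left translation and its values on simple modules include all the $L(\m)$ with the given right infinitesimal character (\cite[\S5]{BG}, \cite[Kapitel 6]{Ja}).

\subsection{Applications to distinction}

Set $f_i=f_i^Rf_i^L$ and $e_i=e_i^Re_i^L$.

\begin{proposition}\label{prop move}
If $L(\m)$ is $\U(p,q)$-distinguished, then so are $L(f_i\m)$ and $L(e_i\m)$ for every $i\in\C$.
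\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq cyclic}
\EE_{p,q}(F_i^L\sigma)\simeq\EE_{p,q}(E_i^R\sigma)
\end{equation}
for every $\sigma$ with left and right generalized infinitesimal characters $\lambda$ and $\mu$. By \S\ref{ss bimod}, both sides vanish unless $\mu$ is obtained from $\lambda$ by changing an entry $i$ to $i+1$. In that case, for the same reason, they equal $\EE_{p,q}(\sigma\otimes\std)$ and $\EE_{p,q}(\sigma\otimes\overline{\std}^\vee)$. Now \eqref{eq cyclic} follows because $\std$ and $\overline{\std}^\vee$ are isomorphic on $\U(p,q)$.

Let $\pi=L(\m)$. It is Galois invariant by Theorem \ref{thm AL}, so the integer $r$ of Proposition \ref{prop signature} is the same on the left and on the right. Applying \eqref{eq cyclic} $r$ times gives
\[
\EE_{p,q}\big((F_i^L)^r(F_i^R)^r\pi\big)\simeq\EE_{p,q}\big((E_i^R)^r(F_i^R)^r\pi\big).
\]
Since $(F_i^R)^r\pi\ne0$, the adjunction map $(E_i^R)^r(F_i^R)^r\pi\to\pi$ is nonzero, hence surjective. Therefore $\Pi=(F_i^R)^r(F_i^L)^r\pi$ is distinguished, and in particular nonzero. As $F_i^R\Pi=0$, Proposition \ref{prop signature}, applied on the left and then on the right, shows that every composition factor of $\Pi$ is $L(f_i\m)$. The proof for $e_i$ is the same.
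\end{proof}

We record two computations.

\begin{lemma}\label{lem moves}
Let $\m$ be a Galois invariant parameter, and let $\m'$ be the multiset of non-invariant characters in $\m$ with a coordinate in $\{i,i+1\}$.
\begin{enumerate}
\item\label{part swap} If $\m'$ is empty, then one of $f_i\m$ and $e_i\m$ is obtained from $\m$ by exchanging the multiplicities $m(i)$ and $m(i+1)$.
\item\label{part jump} If $\m'=(i+1,d)+(d,i+1)$ with $d\in i+1+\Z_{>0}$, and $m(i)\ge m(i+1)+2$, then $\witt(f_i\m)=\witt(\m)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=m(i+1)$. In the first part suppose that $r=m(i)-k\ge0$. Then $f_i^L$ changes $r$ copies of $(i,i)$ to $(i+1,i)$. For $f_i^R$, the $k$ copies of $(i+1,i+1)$ are crossed out with the $k$ remaining copies of $(i,i)$, and the copies of $(i+1,i)$ become $(i+1,i+1)$. If $m(i)<k$ the same argument applies to $e_i$.

In the second part $f_i^L$ changes $r=m(i)-k-1\ge1$ copies of $(i,i)$ to $(i+1,i)$. With exponents indicating repetition, the list for $f_i^R$ is
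\[
(d,i+1),\quad (i+1,i)^r,\quad (i+1,i+1)^k,\quad (i,i)^{k+1}.
\]
What remains after crossing out is $r-1$ copies of $(i+1,i)$ and one copy of $(i,i)$. These become $(i+1,i+1)$ and $(i,i+1)$ respectively. Thus $f_i\m$ has exactly one new pair, namely $(i,i+1)+(i+1,i)$.
\end{proof}

\section{Varying the signature}\label{sec signature}

Our goal in this section is to compare the spaces $\EE_{p,q}(\pi)$ for different signatures. We place them in a family indexed by $T$.

\subsection{The set up}

For a $\UU$-bimodule $V$ and $t\in T$ let
\[
C_t(V)=V\big/\operatorname{span}\{xv-v\Ad(t)(x):\ x\in\g,\ v\in V\}.
\]
Thus $C_\varepsilon(V)=V/\h V$. Fix a finite dimensional algebraic representation $R$ of $\bG$ and let $\delta=\dim R^T$. Let $P=R\otimes\UU$ be the bimodule given by
\[
x(r\otimes u)=xr\otimes u+r\otimes xu,\qquad (r\otimes u)x=r\otimes ux.
\]
Its quotient $P_\lambda=R\otimes\UU_\lambda$ is a Harish-Chandra bimodule of finite length.

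\begin{lemma}\label{lem free}
Let $t\in T$ and let $W_t$ be its stabilizer in $W$. Then $C_t(P)$ is a free $\ZZ$-module of rank $\delta[W:W_t]$. In particular, $\dim C_t(P_\lambda)=\delta[W:W_t]$ for every $\lambda$.
\end{lemma}
\begin{proof}
This is the usual computation of radial parts. Let $M$ be the centralizer of $t$ in $\bG$, with Lie algebra $\mathfrak l$. The $\g\times\g$-module $P$ is induced from the module $R$ of the diagonal. The subalgebra $\{(x,\Ad(t)x)\}$ meets the diagonal in a copy of $\mathfrak l$, and $0\times\mathfrak l$ is a complement to their sum. By the Poincar\'e--Birkhoff--Witt theorem, $C_t(P)$ is therefore isomorphic, as a filtered space, to the $M$-coinvariants of $R\otimes\UU(\mathfrak l)$. On the associated graded space $(R\otimes S(\mathfrak l))^M$, the algebra $\operatorname{gr}\ZZ=S(\g)^{\bG}$ acts through its projection to $S(\mathfrak l)^M$. By Kostant's theorem $(R\otimes S(\mathfrak l))^M$ is free of rank $\delta$ over $S(\mathfrak l)^M$. By Chevalley's theorem the latter is free of rank $[W:W_t]$ over $S(\g)^{\bG}$.
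\end{proof}

Let $\ttt'$ be the connected open set of $h\in\ttt$ such that $e^h$ is regular. For regular $t$ the proof gives a basis of $C_t(P)$ independent of $t$, made of $R^T$ and the harmonic elements of $S(\ttt)$. The coordinates of a given element of $P$ are regular functions of $t$. Hence the spaces $C_{e^h}(P_\lambda)$ form a holomorphic vector bundle of rank $\delta\, n!$ over $\ttt'\times\ttt^*$.

For $x\in\ttt$, the sum of $\partial_x$ and right multiplication by $x$ maps the relation $yv-v\Ad(e^h)(y)$ to the same relation with $vx$ in place of $v$. These commuting operators define an integrable connection in the direction of $\ttt'$. A \emph{flat section} is a flat section of the dual bundle, that is, a holomorphic family $\ell_h\in C_{e^h}(P_\lambda)^*$ such that
\begin{equation}\label{eq flat}
\partial_x\,\ell_h(v)=\ell_h(vx),\qquad x\in\ttt,\ v\in P_\lambda.
\end{equation}
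Let $S_\lambda$ be the space of flat sections over all of $\ttt'$. The permutation matrices act on it by $(w\ell)_h(v)=\ell_{w^{-1}h}(w^{-1}v)$.

\subsection{Generic parameters and specialization}

\begin{lemma}\label{lem monodromy}
For every $\lambda$, each local flat section extends to $\ttt'$, and $S_\lambda$ is a free $\C[W]$-module of rank $\delta$.
\end{lemma}
\begin{proof}
Assume first that no two entries of $\lambda$ are congruent modulo $\Z$. For $\mu\in W\lambda$, the Verma module $M(\mu)$ of highest weight $\mu-\rho$ is a simple faithful $\UU_\lambda$-module. By Kostant's theorem $\Hom_{\bG}(R,\UU_\lambda)$ has dimension $\delta$, and each of its elements $\Phi$ extends to a bimodule map $P_\lambda\to\UU_\lambda$. Put
\[
\ell^{\mu,\Phi}_h(v)=\operatorname{Tr}\big(\Phi(v)e^h\mid M(\mu)\big).
\]
The algebra $\UU$ acts on $M(\mu)$, viewed as a polynomial ring, by differential operators with polynomial coefficients. The trace is therefore a finite sum of products of derivatives of geometric series. It converges when $\operatorname{Re}h$ is strictly dominant and equals $e^{\sh{\mu-\rho,h}}$ times a function of $e^h$ that is regular on the regular set of $T$. Thus $\ell^{\mu,\Phi}\in S_\lambda$.

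If $\ell^{\mu,\Phi}=0$, then the leading coefficient of the series shows that the diagonal matrix coefficient of $\Phi(v)$ at the highest weight vector vanishes for every $v$. The image of $\Phi$ is a two-sided ideal and $M(\mu)$ is simple and faithful, so $\Phi=0$. Moreover, translation by $2\pi\sqrt{-1}\,\Z^n$ multiplies $\ell^{\mu,\Phi}$ by a character that determines $\mu$. We obtain $n!$ eigenspaces, each of dimension at least $\delta$. They account for all local flat sections and $W$ permutes them simply transitively. This proves the lemma for a dense set of $\lambda$.

The monodromy of the connection depends holomorphically on $\lambda$, so it is trivial for all $\lambda$. The $S_\lambda$ then form a continuous family of representations of the finite group $W$, and their isomorphism class is constant.
\end{proof}

\subsection{The main result of the section}

\begin{theorem}\label{thm Sn}
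For every irreducible representation $\pi$ of $G_n$ there is a finite dimensional representation $S(\pi)$ of $S_n$ such that $\EE_{p,q}(\pi)\simeq S(\pi)^{S_p\times S_q}$ whenever $p+q=n$.
\end{theorem}
\begin{proof}
For suitable $R$ and $\lambda$, the bimodule of $\pi$ is $P_\lambda/V'$ for a sub-bimodule $V'$. Let $S(\pi)\subseteq S_\lambda$ be the $W$-stable subspace of sections that vanish on $V'$. Let $h_0=\pi\sqrt{-1}\diag(0_p,I_q)$, so that $e^{h_0}=\varepsilon$.

Let $\ell\in C_\varepsilon(P_\lambda)^*$. By \eqref{eq auto} it extends to the Casselman--Wallach globalization $\Pi$ of $P_\lambda$. For a real diagonal matrix $h$ and $v\in P_\lambda$ set
\[
\ell_{h_0+h}(v)=\ell\big(\Pi(e^{h/2})v\big).
\]
For $g=e^{h/2}$ we have $\Pi(g)(xvy)=\Ad(g)(x)\,(\Pi(g)v)\,\Ad(g^{-1})(y)$. It follows that $\ell_{h_0+h}\in C_{\varepsilon e^h}(P_\lambda)^*$. A real diagonal $x$ acts on $v$ by $xv+vx$, so \eqref{eq flat} holds as well. By Lemma \ref{lem monodromy}, on a fixed chamber of real $h$ this family is the restriction of a unique $\tilde\ell\in S_\lambda$.

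By elliptic regularity $\ell_{h_0+h}(v)$ is real analytic in $h$. Hence $\tilde\ell_h(v)$ extends holomorphically to a neighborhood of $h_0$, and its derivatives at $h_0$ are the numbers $\ell(vx_1\cdots x_k)$, $x_j\in\ttt$. Since $\ell$ is $K$-invariant, $\tilde\ell$ is fixed by $S_p\times S_q$. We obtain an injection
\[
C_\varepsilon(P_\lambda)^*\longrightarrow S_\lambda^{S_p\times S_q},\qquad\ell\mapsto\tilde\ell.
\]
By Lemmas \ref{lem free} and \ref{lem monodromy} both spaces have dimension $\delta\binom np$, so it is bijective. The formula for the derivatives shows that $\ell$ vanishes on $V'$ if and only if $\tilde\ell$ does. The theorem follows from \eqref{eq auto}.
\end{proof}

For $p>q$, Young's rule embeds the permutation representation of $S_n$ on subsets of size $q$ in the one on subsets of size $q+1$. We deduce the following.

\begin{corollary}\label{cor monotone}
If $\pi$ is irreducible and $p>q$, then $\dim\EE_{p,q}(\pi)\le\dim\EE_{p-1,q+1}(\pi)$.\qed
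\end{corollary}

\section{The trivial infinitesimal character}\label{sec trivial}

\subsection{The strategy}

We express $V/\h V$ as the cohomology of a sheaf on an open orbit. For a standard module, an intertwining functor turns this into the cohomology of finitely many $K$-orbits on the flag variety, and the result is pure. If $q$ is as small as Theorem \ref{thm AL} allows, then the kernel of the map to the irreducible quotient contributes only smaller weights.

\subsection{The set up}

Assume that $p\ge q$. Let $\B$ be the variety of Borel subgroups of $\bG$, $N=\dim\B$, and $N_K$ the dimension of the flag variety of $K$. The orbits of $\bG$ on $X=\B\times\B$ are the sets $O_y$, $y\in W$, of pairs in relative position $y$. They have connected stabilizers and dimension $N+\abs y$, where $\abs y$ is the length. Let $w_0$ be the longest element.

By \cite{BB1}, the functor $\M\mapsto\Gamma(X,\M)$ is an equivalence from $\bG$-equivariant coherent $\mathcal D_X$-modules to Harish-Chandra modules of $G_n$ with trivial infinitesimal character, and the higher cohomology of $\M$ vanishes. These $\mathcal D$-modules are regular holonomic. The simple ones are the minimal extensions from the $n!$ orbits $O_y$.

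The group $\{(g,\varepsilon g\varepsilon):g\in\bG\}$, with Lie algebra $\h$, also has finitely many orbits on $X$. Its open orbit is the affine variety
\[
\Omega=\{(B,B'):\ B'\text{ is opposite to }\varepsilon B\varepsilon\}\simeq\bG/T.
\]

\subsection{The contribution of the open orbit}

Let $\mathrm{DR}(\M)$ be the perverse sheaf attached to $\M$.

\begin{lemma}\label{lem open}
For $V=\Gamma(X,\M)$ as above we have $V/\h V\simeq H^0(\Omega,\mathrm{DR}(\M))$.
\end{lemma}
\begin{proof}
We claim that $H^*(\h,R\Gamma(X,\NN))=0$ for every bounded holonomic complex $\NN$ supported on $X\setminus\Omega$. By d\'evissage we may assume that $\NN$ is the direct image of a $\mathcal D$-module $\NN_Y$ on a non-open orbit $Y$. Restrict to an invariant open set in which $Y$ is closed. There the direct image has an exhaustive $\h$-stable filtration with quotients $\NN_Y\otimes\mathcal V_k$, where $\mathcal V_k=\det\nu\otimes S^k\nu$, $k\ge0$, and $\nu$ is the normal bundle of $Y$.

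Let $\mathfrak s$ be the kernel of the surjection $\h\otimes\mathcal O_Y\to T_Y$. It acts trivially on $\NN_Y$. The Hochschild--Serre filtration of the cochain complex $C^\bullet(\h,\NN_Y\otimes\mathcal V_k)$ therefore has quotients $\Omega^r_Y\otimes\NN_Y\otimes C^\bullet(\mathfrak s,\mathcal V_k)$, up to shift. At a point of $Y$ the fiber of $\mathfrak s$ is $\bb\cap\bb'$ and that of $\nu$ is $\g/(\bb+\bb')\neq0$, for two Borel subalgebras that are not opposite. A Cartan subalgebra of $\bb\cap\bb'$ acts on $\g/(\bb+\bb')$ by roots that are negative for $\bb$, and on $(\bb\cap\bb')^*$ by zero and negative roots. So it has no zero weight on the fiber of $C^\bullet(\mathfrak s,\mathcal V_k)$. A Lie algebra acts trivially on its own cohomology, hence this complex of vector bundles is acyclic. The claim follows.

Applying the claim to the cone of the map from $\M$ to the direct image of $\M|_\Omega$, we get $H^*(\h,V)\simeq H^*(\h,\Gamma(\Omega,\M))$. As $\h$ is unimodular, the top degree gives
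\[
V/\h V\simeq\Gamma(\Omega,\M)/\h\Gamma(\Omega,\M).
\]
The affine variety $\Omega$ has an invariant volume form and $\h$ generates its vector fields. Hence the right hand side is the top de Rham cohomology of $\M|_\Omega$. By regularity this is $H^0(\Omega,\mathrm{DR}(\M))$.
\end{proof}

\subsection{Orbits and stabilizers}

For $u\in W$ let $Z_u=\{B\in\B:(B,\varepsilon B\varepsilon)\in O_u\}$. If $u$ is an involution, let $\witt(u)$ be its number of two-cycles.

\begin{lemma}\label{lem orbits}
The variety $Z_u$ is nonempty if and only if $u$ is an involution with $k=\witt(u)\le q$. In that case it is smooth of pure dimension $N_K+\frac12(\abs u+k)$, and $H^{2N_K+k}(Z_u,\Q)$ is nonzero and pure of weight $2N_K+2k$.
\end{lemma}
\begin{proof}
For $B\in Z_u$ the group $B\cap\varepsilon B\varepsilon$ contains a maximal torus normalized by $\varepsilon$. Hence $u$ is an involution and the flag of $B$ has an adapted basis $v_1,\dots,v_n$ with $\varepsilon v_j=v_{u(j)}$ if $u(j)\ne j$, and $\varepsilon v_j=s_jv_j$, $s_j=\pm1$, otherwise. Taking traces gives $\sum s_j=p-q$. Conversely, each such choice of signs defines one $K$-orbit in $Z_u$. This proves the first assertion.

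The Lie algebra of $B\cap\varepsilon B\varepsilon$ has dimension $n+N-\abs u$, and the trace of $\Ad(\varepsilon)$ on it is
\[
n-2k+\sum_{i<j}s_is_j=\tfrac12\big(n-2k+(p-q)^2\big).
\]
The dimension of the stabilizer $K\cap B$ is the average of these two numbers. Since $\dim K=n+2N_K=\frac12(n^2+(p-q)^2)$, every orbit in $Z_u$ has the stated dimension. The orbits are therefore the connected components of $Z_u$.

Each stabilizer is the semidirect product of a torus $T'\simeq(\C^*)^{n-k}$ and a unipotent group. Thus the orbit has the cohomology of $K/T'$. For a maximal torus $T''\supseteq T'$ of $K$ this is a $(\C^*)^k$-torsor over $K/T''$, which has the cohomology of the flag variety of $K$. Its cohomology in degree $2N_K+k$ is therefore $H^{2N_K}(K/T'')\otimes H^k((\C^*)^k)=\Q(-N_K-k)$.
\end{proof}

\subsection{Weights}

We work with mixed Hodge modules \cite{Sa}, adjoin a square root of the Tate twist, and write $\sh k=[k](k/2)$. For the inclusion $j_y:O_y\to X$ set
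\[
\Delta_y=j_{y!}\Q\sh{N+\abs y},\qquad\nabla_y=j_{y*}\Q\sh{N+\abs y}.
\]
The simple quotient $\IC_y$ of $\Delta_y$ is pure of weight zero. The kernel of $\Delta_y\to\IC_y$ has a finite filtration with quotients $\IC_{y'}\otimes A$, where $A$ is a pure Hodge structure of negative weight.

Define convolution by $\mathcal F\star\mathcal G=p_{13*}(p_{12}^!\mathcal F\otimes^!p_{23}^!\mathcal G)\sh N$. Its unit is $\nabla_e$. The functors $\star\,\nabla_y$ are the intertwining functors, and they satisfy the standard relations (see \cite{BB2,Ta})
\[
\nabla_y\star\nabla_{y'}=\nabla_{yy'}\ \text{ if }\abs{yy'}=\abs y+\abs{y'},\qquad\Delta_y\star\nabla_{y^{-1}}=\nabla_e.
\]

\begin{lemma}\label{lem pure}
Let $u=yw_0$. Then $H^0(\Omega,\Delta_y)\ne0$ if and only if $u$ is an involution with $\witt(u)\le q$. In that case it is pure of weight $\witt(u)$.
\end{lemma}
\begin{proof}
Let $\phi:\B\to X$ be the map $B\mapsto(B,\varepsilon B\varepsilon)$. By base change, for every $\mathcal F$,
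\[
R\Gamma(\Omega,\mathcal F)=R\Gamma\big(\B,\phi^!(\mathcal F\star\nabla_{w_0})\big)\sh N.
\]
The relations above give $\Delta_y\star\nabla_{w_0}=\Delta_y\star\nabla_{y^{-1}}\star\nabla_u=\nabla_u$. Writing $\omega$ for the dualizing complex, we have $\nabla_u=j_{u*}\omega\sh{-N-\abs u}$. A second base change gives
\[
R\Gamma(\Omega,\Delta_y)=R\Gamma(Z_u,\omega)\sh{-\abs u}.
\]
If $Z_u$ is nonempty, then by Lemma \ref{lem orbits} this equals $R\Gamma(Z_u,\Q)\sh{2N_K+k}$ with $k=\witt(u)$. Its cohomology in degree zero is nonzero and pure of weight $(2N_K+2k)-(2N_K+k)=k$.
\end{proof}

\begin{proposition}\label{prop trivial}
Conjecture \ref{conj FLO} holds for representations with trivial infinitesimal character.
\end{proposition}
\begin{proof}
Since $\Omega$ is affine, $H^0(\Omega,\cdot)$ is right exact. By Lemma \ref{lem pure}, $H^0(\Omega,\IC_{y'})$ has weights at most $q$ for every $y'$. If $\mathcal K$ is the kernel of $\Delta_y\to\IC_y$, it follows that $H^0(\Omega,\mathcal K)$ has weights at most $q-1$. Now let $yw_0$ be an involution with exactly $q$ two-cycles. In the exact sequence
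\[
H^0(\Omega,\mathcal K)\to H^0(\Omega,\Delta_y)\to H^0(\Omega,\IC_y)\to0
\]
the middle term is nonzero and pure of weight $q$, so the first map is zero. By Lemma \ref{lem open} and \eqref{eq auto}, the irreducible representation attached to $y$ is $\U(p,q)$-distinguished.

This argument applies to every signature. By Corollary \ref{cor monotone} the conclusion therefore holds whenever $yw_0$ is an involution with at most $q$ two-cycles. On the other hand, the irreducible representations with trivial infinitesimal character have the parameters $\sum_j(\rho_j,\rho_{u(j)})$, $u\in W$. Those satisfying the hypothesis of Conjecture \ref{conj FLO} are thus also indexed by the involutions with at most $q$ two-cycles. By Theorem \ref{thm AL} they include all the distinguished ones, and counting shows that they are all distinguished.
\end{proof}

\section{Distinction by real unitary groups--statement of the main results}\label{sec statement}

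Let $n=p+q$ with $p\ge q$.

\begin{theorem}\label{thm main}
Conjecture \ref{conj FLO} holds for $\U(p,q)$ if and only if $q=0$ or $p-q\le1$. In particular, an irreducible representation of $\GL_n(\C)$ is distinguished by the quasi-split unitary group if and only if it is Galois invariant.
\end{theorem}

The necessary condition $\witt(\pi)\le q$ reads $p-q\le\sum_am(a)$. It becomes sufficient when each $m(a)$ is reduced modulo two.

\begin{theorem}\label{thm odd}
Let $\pi$ be an irreducible Galois invariant representation of $\GL_n(\C)$. If $p-q\le\odd(\pi)$, then $\pi$ is $\U(p,q)$-distinguished.
\end{theorem}

For Witt index one the correct criterion is the following.

\begin{theorem}\label{thm rank one}
Let $n\ge2$. The representation $L(\m)$ of $\GL_n(\C)$ is $\U(n-1,1)$-distinguished if and only if $\m$ is Galois invariant and either $\witt(\m)=0$, or
\[
\m=(c,d)+(d,c)+\sum_am(a)(a,a),\qquad d-c\in\Z_{>0},
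\]
and
\begin{equation}\label{eq criterion}
m(c-k)\le m(c)+1\quad\text{and}\quad m(d+k)\le m(d)+1\qquad\text{for all }k\in\Z_{>0}.
\end{equation}
\end{theorem}

\begin{remark}
For $n\le5$ every unitary group is compact, quasi-split or of Witt index one, so the classification is then complete. For $2\le q\le p-2$, Proposition \ref{prop move} shows that a distinguished $L(\m)$ satisfies $\witt(\m')\le q$ for every $\m'$ obtained from $\m$ by a sequence of the operations $e_i$ and $f_i$. We do not know whether this condition is sufficient.
\end{remark}

\section{Distinction by real unitary groups--proof of the main results}\label{sec proof}

\subsection{Proof of Theorem \ref{thm odd}}

Write $\pi=L(\m)$ and decompose $\m=\sum_t\m_t$ according to the classes of the coordinates modulo $\Z$. Since $\odd(\m)=\sum_t\odd(\m_t)$ and $p-q\equiv\odd(\m)\pmod2$, we can write $(p,q)=\sum_t(p_t,q_t)$, where $p_t+q_t$ is the size of $\m_t$ and $\abs{p_t-q_t}\le\odd(\m_t)$. By \eqref{eq lines} and Proposition \ref{prop hered} we may assume that there is one class. Twisting by a power of $\abs\det$ does not affect distinction, so we may also assume that all coordinates are integers.

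Let $a_1\le\dots\le a_n$ be the first coordinates of $\m$. They are also its second coordinates. The permutations $u$ with $\m=\sum_j(a_j,a_{u(j)})$ form a double coset for the stabilizer of $a=(a_j)_j$. By Galois invariance this double coset is stable under inversion. Let $u$ be its longest element. Then $u$ is an involution, and it is decreasing on each level set of $a$. For each integer $i$ the set $\{j:a_j=a_{u(j)}=i\}$ has size $m(i)$ and $u$ reverses it. Hence $u$ has exactly $\odd(\m)$ fixed points, so that $\witt(u)\le q$.

Call a sequence of integers $b=(b_1\le\dots\le b_n)$ \emph{admissible} if $b_j=b_{j+1}$ implies $a_j=a_{j+1}$, and set $\m(b)=\sum_j(b_j,b_{u(j)})$. Up to a twist, $L(\m(1,\dots,n))$ has trivial infinitesimal character. It is $\U(p,q)$-distinguished by Proposition \ref{prop trivial}.

Let $b$ and $b'$ be admissible, with $b'$ obtained from $b$ by changing all entries equal to $i$ to $i+1$. We claim that $f_i\m(b)=\m(b')$. The set $J=\{j:b_j\in\{i,i+1\}\}$ lies in a level set of $a$, so $u$ is decreasing on it. Hence the second coordinate of $(b_j,b_{u(j)})$ is weakly decreasing in $j\in J$, and nothing is crossed out in the signature rule. Thus
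\[
f_i^L\m(b)=\sum_j(b'_j,b_{u(j)})=\sum_j(b'_{u(j)},b_j).
\]
The same argument applies to the last expression and $f_i^R$, and the claim follows. Similarly, $e_i\m(b)=\m(b')$ if $b'$ is admissible and is obtained from $b$ by changing all entries $i+1$ to $i$.

We can pass from $(1,\dots,n)$ to $a$ by such steps. First make the sequence constant on each level set of $a$ by successively raising its lowest entries there. Then move the resulting distinct values one unit at a time, keeping them distinct. By Proposition \ref{prop move}, $L(\m(a))=\pi$ is distinguished.\qed

\subsection{Proof of Theorem \ref{thm main}}

For $q=0$ see \S\ref{ss langlands}. If $p-q\le1$, then $p-q\le\odd(\pi)$ for every Galois invariant $\pi$, because both numbers have the parity of $n$. Theorem \ref{thm odd} then applies. The last assertion follows from this and Theorem \ref{thm AL}.

Suppose that $q\ge1$ and $p-q\ge2$. Consider the parameter
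\[
\m=2\,(0,0)+(1,2)+(2,1)+(q-1)\big[(\tfrac12,\tfrac32)+(\tfrac32,\tfrac12)\big]+(p-q-2)\,(\tfrac12,\tfrac12),
\]
where the integer factors are multiplicities. It has size $n$, it is Galois invariant, and $\witt(\m)=q$. By Lemma \ref{lem moves}\eqref{part jump}, $\witt(f_0\m)=q+1$. Explicitly, $f_0$ replaces the two copies of $(0,0)$ by $(0,1)+(1,0)$. By Theorem \ref{thm AL} the representation $L(f_0\m)$ is not $\U(p,q)$-distinguished. By Proposition \ref{prop move} neither is $L(\m)$.\qed

\subsection{Proof of Theorem \ref{thm rank one}}

Here distinguished means $\U(n-1,1)$-distinguished. By Theorem \ref{thm AL} we may assume that $\m$ is Galois invariant and $\witt(\m)\le1$. If $\witt(\m)=0$, then $L(\m)$ is distinguished by Corollary \ref{cor monotone}. Assume that $\witt(\m)=1$ and let $c,d$ be as in the statement.

By Lemma \ref{lem moves}\eqref{part swap} and Proposition \ref{prop move}, distinction is unaffected by permuting finitely many of the multiplicities $m(c-k)$, $k>0$, among themselves. The same holds for the multiplicities $m(d+k)$. These permutations also preserve \eqref{eq criterion}.

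\subsubsection{Necessity}

Suppose that the first inequality in \eqref{eq criterion} fails. After a permutation we may assume that $m(c-1)\ge m(c)+2$. Then $\witt(f_{c-1}\m)=2$ by Lemma \ref{lem moves}\eqref{part jump}, so $L(\m)$ is not distinguished, by Proposition \ref{prop move} and Theorem \ref{thm AL}. The second inequality reduces to the first by means of the automorphism $g\mapsto{}^tg^{-1}$, which preserves $\U(n-1,1)$ and negates all coordinates.

\subsubsection{Sufficiency}

Assume \eqref{eq criterion}. The characters of $\m$ with coordinates outside $c+\Z$ are all invariant. By \eqref{eq lines} and Proposition \ref{prop hered} we may discard them. After a twist all coordinates are then integers. After a permutation we may further assume that
\[
m(c-1)\ge m(c-2)\ge\cdots\qquad\text{and}\qquad m(d+1)\ge m(d+2)\ge\cdots.
\]
Let $I$ be the set of $a<c$ with $m(a)=m(c)+1$, together with the $a>d$ with $m(a)=m(d)+1$. It is the union of an interval ending at $c-1$ and an interval starting at $d+1$, either of which may be empty. Write
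\[
\m=\m_1+\m_2,\qquad\m_1=(c,d)+(d,c)+\sum_{a\in I}(a,a).
\]
By Theorem \ref{thm odd}, $L(\m_1)$ is $\U(\abs I+1,1)$-distinguished. As $\witt(\m_2)=0$, the representation $L(\m_2)$ is distinguished by the compact unitary group. By Proposition \ref{prop hered}, $\Pi=L(\m_1)\times L(\m_2)$ is distinguished. Let $L(\m')$ be a distinguished irreducible subquotient of $\Pi$. We show that $\m'=\m$.

We first observe that
\begin{equation}\label{eq killed}
F_i^L\Pi=0\ \text{ for }i<c,\qquad E_i^L\Pi=0\ \text{ for }i\ge d.
\end{equation}
It suffices to check this for each factor of $\Pi$, and we use Proposition \ref{prop signature}. In $\m_1$, a character $(i,i)$ with $i<c$ is crossed out with $(i+1,i+1)$, or with $(c,d)$ if $i=c-1$. A character $(i+1,i+1)$ with $i\ge d$ is crossed out with $(i,i)$, or with $(d,c)$ if $i=d$. In $\m_2$, the multiplicity of $(a,a)$ is $\min(m(a),m(c))$ for $a\le c$, which is weakly increasing in $a$. It is $\min(m(a),m(d))$ for $a\ge d$, which is weakly decreasing. This proves \eqref{eq killed}.

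By Theorem \ref{thm AL}, $\m'$ is Galois invariant and $\witt(\m')\le1$. Since $L(\m')$ is a subquotient of a principal series with parameter $\m$, all its $\U(n)$-types have the weight $(d-c,0,\dots,0,c-d)$. Hence $\m'$ has exactly one pair $(c',d')+(d',c')$ with $c'<d'$, and $d'-c'\ge d-c$. By \S\ref{ss langlands}, equality implies that $\m'=\m$.

No character of $\m'$ with first coordinate $c'+1$ has second coordinate larger than $d'$. So $(c',d')$ is not crossed out for $i=c'$, and $F^L_{c'}L(\m')\ne0$. Likewise $(d',c')$ is not crossed out for $i=d'-1$, and $E^L_{d'-1}L(\m')\ne0$. By \eqref{eq killed} and exactness we get $c'\ge c$ and $d'\le d$. Therefore $d'-c'=d-c$ and $\m'=\m$.\qed

\end{document}
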